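\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\na}{\nabla}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cdet}{cdet}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Quantum Characteristic Polynomial\\[0.2cm]
of Hitchin System in Tyurin Parameterization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
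We quantize Dolgushev's $r$-matrix structure of the $GL_n$ Hitchin system
and derive a closed formula of Talalaev type for all its commuting quantum
Hamiltonians. The formula holds in every genus, rank and degree, with marked
points of any order, and near every bundle, stable or not.
\end{abstract}

\section{Introduction}

The Hamiltonians of a Hitchin system \cite{Hit} are the coefficients of the
characteristic polynomial of a Higgs field on a compact Riemann surface $\Si$.
Beilinson and Drinfeld \cite{BD} lifted them to commuting differential
operators on the moduli stack of bundles, using the center of the affine
algebra at the critical level \cite{FF}. Their construction does not supply
formulas in coordinates, and it is natural to ask for an expression of the
operators through a Lax matrix.

On the classical side such a description is known. Tyurin \cite{AT} observed
that a generic bundle of rank $n$ and degree $ng$ on a curve of genus $g$ is
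trivialized by its $n$ sections outside $ng$ points $\gamma_a$. The bundle is
recovered from these points and the linear relations $\alpha_a\in\bbC^n$
between the sections at them. Krichever \cite{IM} wrote the Lax matrix $L(z)$
in these parameters. Dolgushev \cite{Dol} proved that
\begin{equation}\label{LrL}
\begin{gathered}
\{L_1(z),L_2(w)\}=[r(z,w),L_1(z)]-[r_{21}(w,z),L_2(w)],\\
r(z,w)=\sum_{i,j,k}S_{jk}(z,w)\,e_{ij}\otimes e_{ki},
\end{gathered}
\end{equation}
where $S$ is a matrix Cauchy kernel, and proposed this relation as a first
step towards quantization. Bertola \cite{Ber} recently closed the Poisson
algebra by computing $\{L,S\}$. Other dynamical $r$-matrices in higher genus
are due to Enriquez \cite{En} and, for semisimple groups, to Felder \cite{Fel}
and Abedin \cite{Ab}. Abedin and Niu \cite{AN} quantized the analogous
structure for cotangent Lie algebras.

On the quantum side, Talalaev \cite{Tal} showed that for $g=0$ the Hamiltonians
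are the coefficients of the column determinant $\cdet(\pa_z+L(z))$. Rubtsov,
Silantyev and Talalaev \cite{RST} treated $g=1$, and a formula of this kind for
general Hitchin systems was suggested in \cite{CT,CF}. For $g\ge2$ the formulas
on the moduli space that we know of concern operators of order at most two
\cite{Fel,ER,GT}. There is also a birational quantization in separated
variables \cite{ER2}.

Our result, Theorem 1, is a quantum version of (\ref{LrL}) together with a
determinant formula valid in all genera. The columns of $\pa_z+L(z)$ are
replaced by $n$ anticommuting operators $D_j$, and the quantum characteristic
polynomial is their product. Besides the Lax matrix, the $D_j$ contain only the
constant term of $S$ on the diagonal. Relation (\ref{LrL}) is recovered by
taking symbols.

Section 2 contains the definitions, the theorem and an example. The proof
occupies Section 3. Its first two subsections develop the Beilinson--Drinfeld
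construction in the language of Ward identities, as in \cite{Fel}. That
construction is not new, but we prove what we use because the exact terms of
order zero matter. The last two subsections solve the Ward identities in closed
form. Section 4 describes what remains open, and two geometric lemmas are
proved in the appendix.

The letters $t,z,w$ denote both points of $\Si$ and their local coordinates,
and $\cK$ is the canonical bundle of $\Si$. Vectors are columns. A vector
field $\de$ acts on holomorphic half-densities by
$\Lie_\de=\de+\frac12\operatorname{div}\de$. We put
\[
\ka(X,Y)=-n\tr XY+\tr X\tr Y=-\tfrac12\Tr(\ad X\ad Y),\qquad X,Y\in gl_n .
\]

\section{Quantum $r$-matrix structure and the characteristic polynomial}

Let $\De$ be an effective divisor on $\Si$. Denote by $\cM_\De$ the moduli
space of rank $n$ bundles $E$, of any degree, which are trivialized over $\De$
and satisfy $H^0(\End E(-\De))=0$. It is smooth, has tangent spaces
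$H^1(\End E(-\De))$, and carries a universal bundle. We work on small open
sets $B\subset\cM_\De$.

Fix distinct points $z_1,\dots,z_k$ outside $\De$. Consider operators $\na$ on
the universal bundle over $(\Si\setminus\{z_i\})\times B$ which in local frames
have the form $\de+a$, where $\de$ is a vector field on $B$ and $a$ is a matrix
function. We call $\na$ {\it admissible} if $a$ has at most poles at the $z_i$
and vanishes on $\De$ in frames extending the given trivialization. Admissible
operators are closed under commutators and under multiplication by functions
on $B$.

\begin{lem}\label{ML}
Choose frames near the points $z_i$. For every collection $b$ of matrix
principal parts at these points there is exactly one admissible operator
$\na_b=\de_b+a$ such that $a$ has the principal parts $b$. It depends
holomorphically on all the data.
\end{lem}

For one point $z$ and $b=X/(t-z)$ we denote $\de_b$ by $L_X(z)$, and we put
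$L_{ij}=L_{e_{ij}}$. By Serre duality $L_X(z)$, viewed as a function on $T^*B$,
is the trace of the product of $X$ with the Higgs field at $z$. So the Lax
matrix $L(z)$ is the transposed Higgs field.

Next we extend Tyurin's trivialization to all bundles. Fix a line bundle
$\ell$, distinct points $P,P_1,\dots,P_q$ of $\De$, and a basis of $\ell_P$. Let
$E^\sharp\subset E\otimes\ell$ be the sheaf of sections whose first component
vanishes at $P_1,\dots,P_q$. Suppose that on $B$
\begin{equation}\label{acyclic}
H^0(E^\sharp(-P))=H^1(E^\sharp(-P))=0 .
\end{equation}
Then $E^\sharp$ has unique sections $s_1,\dots,s_n$ whose values at $P$ form
the given basis. We call them a {\it Tyurin frame}. A point outside $\De$ is
{\it regular} if they are independent there. Near a regular point they give a
frame of $E$ once $\ell$ is trivialized, and the choice of this trivialization
has no effect below.

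\begin{lem}\label{exist}
Let $E$ be any rank $n$ bundle trivialized over a divisor $\De_0\ge0$, and let
$z_0\notin\De_0$. One can extend the trivialization to a divisor $\De\ge\De_0$
so that $E\in\cM_\De$ and a neighborhood of $E$ has a Tyurin frame for which
$z_0$ is regular.
\end{lem}

Let $z$ be regular. By (\ref{acyclic}) there is a unique matrix $S(t,z)$ whose
columns represent, in the Tyurin frame, sections of $E^\sharp(-P)$ with a pole
only at $t=z$, and such that
\begin{equation}\label{S}
S(t,z)=\frac1{t-z}+\sum_{k\ge0}S_k(z)(t-z)^k .
\end{equation}
We write $A=S_0(z)$. An admissible operator with a pole at $z$ sends each $s_i$
to a section of $E^\sharp(-P)$ with a pole only at $z$. Hence in the Tyurin
frame
\begin{equation}\label{nabla}
\na_{X/(t-z)}=L_X(z)+S(t,z)X .
\end{equation}

The {\it quantum Lax matrix} acts on half-densities on $B$ by
\begin{equation}\label{J}
J_{ij}(z)=\Lie_{L_{ij}(z)}+\frac n2A_{ji}-\frac12\de_{ij}\tr A .
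\end{equation}
We put $J_X=\sum X_{ij}J_{ij}$, with the coefficients on the left if they
depend on the point of $B$. Introduce anticommuting variables
$\xi_1,\dots,\xi_n$ and the operators
\[
N=\sum_i\xi_i\frac{\pa}{\pa\xi_i},\qquad
R=\sum_i(A\xi)_i\frac{\pa}{\pa\xi_i},
\]
\begin{equation}\label{Dj}
D_j=\xi_j(\pa_z+R)+\sum_i\xi_iJ_{ij}(z)+(A\xi)_j(N-n+1).
\end{equation}
The {\it quantum characteristic polynomial}
$Q=\pa_z^n+H_1(z)\pa_z^{n-1}+\dots+H_n(z)$ is defined by
\begin{equation}\label{Q}
D_1D_2\cdots D_nf=\xi_1\xi_2\cdots\xi_n\,Qf,
\end{equation}
where $f$ is a half-density on $B$ that depends on $z$ but not on $\xi$. In this
product the last term of $D_j$ becomes $-(j-1)(A\xi)_j$, a shift of Capelli type.

\begin{teo}
Let $\Si$ have any genus and let $\De$ be any effective divisor. In every
Tyurin frame, at regular points $z\ne w$, the following statements hold.
\begin{enumerate}
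\item For $X,Y\in gl_n$,
\begin{equation}\label{qYB}
\begin{split}
[J_X(z),J_Y(w)]={}&J_{[X,S(z,w)Y]}(z)+J_{[S(w,z)X,Y]}(w)\\
&-\ka(X,\pa_zS(z,w)Y)+\ka(\pa_wS(w,z)X,Y).
\end{split}
\end{equation}
\item $D_iD_j+D_jD_i=0$ for all $i,j$.
\item $[H_k(z),H_l(w)]=0$ for all $k,l$. The operator $H_k(z)$ has order at most
$k$, and its symbol of order $k$ is the coefficient of $\lambda^{n-k}$ in
$\det(\lambda+L(z))$.
\item The $H_k$ do not depend on the Tyurin frame and extend holomorphically to
all of $\cM_\De\times(\Si\setminus\De)$. Under changes of the coordinate $z$, the
polynomial $Q$ transforms as an operator from $\cK^{(1-n)/2}$ to $\cK^{(1+n)/2}$.
\item The $H_k$ commute with changes of the trivialization over $\De$. For
$\De'\ge\De$, pulling half-densities back from $\cM_\De$ to its preimage in
$\cM_{\De'}$ intertwines the operators $H_k$ of the two spaces.
\end{enumerate}
\end{teo}

For any $\De_0\ge0$, the stack of bundles trivialized over $\De_0$ is covered by
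quotients of the spaces $\cM_\De$ with $\De\ge\De_0$. By statements 4 and 5 the
$H_k(z)$ define commuting operators on half-densities on this stack,
holomorphic in $z\notin\De_0$. By Lemma \ref{exist}, formula (\ref{Q}) computes
them near every bundle and every such $z$. The case $\De_0=0$ is the quantum
Hitchin system without marked points.

\medskip\noindent{\bf Example.}
The setting of \cite{Dol} is $\De=P$, $\ell=\cO$, $q=0$, with $E$ generic of
degree $ng$. Sections of $E$ are vector functions with simple poles at the
$\gamma_a$ and residues proportional to $\alpha_a$. Let $\mu_a(z)dz$ be the
holomorphic vector differentials with $\mu_a(\gamma_b)^T\alpha_b=\de_{ab}$. Let
$\omega_t(z)dz$ be a differential of the third kind with residues $-1$ at $t$
and $1$ at $P$. By \cite[Lemmas 2 and 3]{Dol}, the kernel of (\ref{LrL}) is
\[
\omega_t(z)-\sum_a\omega_t(\gamma_a)\alpha_a\mu_a(z)^T .
\]
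It vanishes at $t=P$, and near $\gamma_a$ it equals
$-\alpha_a\mu_a(z)^T/(t-\gamma_a)+S^a(z)+O(t-\gamma_a)$. So it coincides with
our $S$. The operator (\ref{nabla}) must send $\alpha_a/(t-\gamma_a)$ to a local
section of $E$. Comparing the double and the simple poles gives
\[
L_{ij}(z)=\sum_a\alpha_a^j\Bigl(\mu_{ai}(z)\frac{\pa}{\pa\gamma_a}
-\sum_kS^a_{ki}(z)\frac{\pa}{\pa\alpha_a^k}\Bigr).
\]
By \cite[Lemma 4]{Dol}, the symbol of this matrix has the residues and the
eigenvectors that define Krichever's Lax differential. The Poisson bracket of
\cite{Dol} is minus the commutator of vector fields, so the symbol of
(\ref{qYB}) is exactly (\ref{LrL}).

For $n=2$ and any genus, (\ref{Q}) reads
\[
Q=(\pa_z+J_{11}+A_{22})(\pa_z+J_{22}-A_{22})-(J_{21}-A_{12})(J_{12}-A_{21}).
\]
For $g=0$, trivial $E^\sharp=E$ and $P=\infty$ one has $A=0$, and (\ref{Q}) is
Talalaev's determinant for every $n$.

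\section{The proof of the theorem}

We first construct commuting operators in an arbitrary frame by a recursion
which involves higher Taylor coefficients of the $r$-matrix. We then show that
in a Tyurin frame these coefficients are removed by a change of variable in a
generating function.

\subsection{The quantum Yang--Baxter relation}

Fix points $z_i$ and arbitrary frames near them. Split
$\fk=\bigoplus_i gl_n((t-z_i))$ into principal parts $\fk_-$ and power series
$\fk_+$, and write $a_-$ for the principal part of $a$. Coefficients are allowed
to be functions on $B$. Put
\[
c(a,a')=\sum_i\operatorname{Res}_{z_i}\ka(\pa_ta,a')\,dt,\qquad
\Pi(a)b=[a,b]_-\quad(b\in\fk_-).
\]
The operator $[\Pi(a),\Pi(a')]-\Pi([a,a'])$ takes values with poles of bounded
order, so it has finite rank. Its trace is Tate's cocycle \cite{Tate}:
\begin{equation}\label{tate}
\Tr\bigl([\Pi(a),\Pi(a')]-\Pi([a,a'])\bigr)=-2c(a,a').
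\end{equation}
Indeed, with $u=t-z_i$, only monomials of opposite nonzero degrees contribute.
For $a=Xu^m$, $a'=Yu^{-m}$ and $m>0$, the operator equals $\ad Y\ad X$ on
$u^{-j}gl_n$ for $1\le j\le m$ and vanishes for $j>m$.

Write $\na_b=\de_b+b+\rho(b)$ with $\rho(b)\in\fk_+$. Lemma \ref{ML} identifies
admissible operators with $\cO_B\otimes\fk_-$. Under this identification the
commutator with $\na=\de+a$ becomes
\begin{equation}\label{ad}
\ad\na=\de+\Pi(a)+C_\na,\qquad C_\na b=[a,\rho(b)]_--\de_b(a_-).
\end{equation}
The operator $C_\na$ has finite rank, and we define
\[
\chi(\na)=\Tr C_\na,\qquad J_\na=\Lie_\de+\tfrac12\chi(\na).
\]
The values of $C_\na$ lie at the poles of $\na$. Hence $\chi(\na)$ does not
change if we add a point $z_i$ at which $\na$ is regular.

\begin{lem}\label{rep}
We have $J_{f\na}=fJ_\na$ for $f\in\cO_B$, and
$[J_\na,J_{\na'}]=J_{[\na,\na']}+c(a,a')$.
\end{lem}

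\noindent{\bf Proof.}
By (\ref{ad}), $C_{f\na}b=fC_\na b-\de_b(f)a_-$. Since $\de_{a_-}=\de$, this gives
$\chi(f\na)=f\chi(\na)-\de f$. The first claim follows from
$\Lie_{f\de}=f\Lie_\de+\frac12\de f$.

Now substitute (\ref{ad}) into $[\ad\na,\ad\na']=\ad[\na,\na']$. Up to commutators
in which one factor has finite rank, we obtain
\[
C_{[\na,\na']}=\de C_{\na'}-\de'C_\na+[\Pi(a),\Pi(a')]-\Pi([a,a']).
\]
Such commutators have trace zero. By (\ref{tate}),
$\chi([\na,\na'])=\de\chi(\na')-\de'\chi(\na)-2c(a,a')$, which is the second
claim. $\Box$

\medskip
For the operator (\ref{nabla}), $C_\na$ takes values in simple poles at $z$, and
it sends $M/(t-z)$ to $[X,AM]/(t-z)$. Hence $\chi(\na)=n\tr XA-\tr X\tr A$, that
is, $J_\na=J_X(z)$. The commutator of $L_X(z)+S(t,z)X$ and $L_Y(w)+S(t,w)Y$ has
the principal parts
\[
\frac{[X,S(z,w)Y]}{t-z},\qquad \frac{[S(w,z)X,Y]}{t-w}.
\]
The value of $c$ on these two operators is the second line of (\ref{qYB}). Thus
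Lemma \ref{rep} proves statement 1.

\subsection{Ward identities and commuting operators}

Let $V$ be the vacuum module of the central extension of $\fk$ by $c$. It is
freely generated over $U(\fk_-)$ by a vector $\vac$ with $\fk_+\vac=0$, and it is
the tensor product of the vacuum modules at the points $z_i$. A vector killed
by $\fk_+$ is called {\it invariant}. An admissible operator acts on
$\cO_B\otimes V$ by $\pi(\na)=\de+a$.

\begin{lem}\label{ward}
There is a unique left $\cO_B$-linear map $F$ from $\cO_B\otimes V$ to
differential operators on half-densities such that $F(\vac)=1$ and
\begin{equation}\label{W}
F(\pi(\na)v)=J_\na F(v)
\end{equation}
for all $\na$ and $v$. For a single point $z$ this map $F_z$ has the following
properties.
\begin{enumerate}
\item[(a)] If $v,v'\in V$ are invariant, then $[F_z(v),F_w(v')]=0$.
\item[(b)] If $v\in V$ is invariant, then $F_z(v)$ does not depend on the frame.
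\item[(c)] $\pa_zF_z(v)=F_z(Tv)$, where $T\vac=0$ and $[T,a]=-\pa_ta$. Here the
modules for different $z$ are identified by means of $u=t-z$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
Choose an ordered basis $\{b_i\}$ of $\fk_-$. For $i_1\le\dots\le i_m$, the vector
$\pi(\na_{b_{i_1}})\cdots\pi(\na_{b_{i_m}})\vac$ equals $b_{i_1}\cdots b_{i_m}\vac$
plus terms with fewer factors. So these vectors form an $\cO_B$-basis. Let $F$
send them to the corresponding products of the $J_{\na_{b_i}}$. Any product of
operators $\pi(\na)$ is brought to ordered form by the relations
\[
\pi(f\na)=f\pi(\na),\quad[\pi(\na),f]=\de f,\quad
[\pi(\na),\pi(\na')]=\pi([\na,\na'])+c(a,a').
\]
By Lemma \ref{rep} the $J_\na$ satisfy the same relations, and (\ref{W}) follows.
The same basis shows that every $\cO_B$-linear solution $\tilde F$ of (\ref{W})
is given by
\begin{equation}\label{uniq}
\tilde F(v)=F(v)\tilde F(\vac).
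\end{equation}

(a) Take $F$ for the two points $z,w$. By uniqueness, $F(v\otimes\vac)=F_z(v)$ and
$F(\vac\otimes v')=F_w(v')$. As $v$ is invariant, $\vac\mapsto v$ extends to a
module endomorphism $e$ of the first factor. Applying (\ref{uniq}) to
$F\circ(e\otimes1)$ gives $F(v\otimes v')=F_w(v')F_z(v)$. By symmetry the same
operator equals $F_z(v)F_w(v')$.

(b) Locally any two frames are joined by a path of frames. Let $h_\epsilon$ be the
transition matrices along the path, and write $\dot h=h\psi$ with $\psi\in\fk_+$.
For a fixed $\na$ we have $\dot a=\de\psi+[a,\psi]$. The operator (\ref{ad})
changes by conjugation, with derivative $[\ad\na,\Pi(\psi)]$. Therefore
\[
\dot C_\na=[\Pi(a),\Pi(\psi)]-\Pi([a,\psi])+[C_\na,\Pi(\psi)],
\qquad \dot\chi(\na)=-2c(a,\psi).
\]
The action of $\fk_+$ on $V$ is locally finite, so it integrates to an action of
$h_\epsilon$. The derivative of $h_\epsilon\pi_\epsilon(\na)h_\epsilon^{-1}$ is
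$-c(a,\psi)$. Hence
$h_\epsilon\pi_\epsilon(\na)h_\epsilon^{-1}-\frac12\chi_\epsilon(\na)$ does not
depend on $\epsilon$, and uniqueness gives $F_\epsilon(v)=F_0(h_\epsilon v)$. For
invariant $v$ we have $h_\epsilon v=v$.

(c) Let $\na$ have its pole at $z$ and depend holomorphically on $z$. Its
derivative $\pa_z\na$ at fixed $t$ is admissible. This differentiation respects
commutators and acts on series in $u$ as $\pa_z-\pa_u$. Since $\pa_u$ preserves
both $\fk_+$ and $\fk_-$, formula (\ref{ad}) gives
$C_{\pa_z\na}=\pa_zC_\na-[\pa_u,C_\na]$. Consequently
\[
J_{\pa_z\na}=\pa_zJ_\na,\qquad \pi(\pa_z\na)=\pa_z\pi(\na)+[T,\pi(\na)].
\]
Differentiating (\ref{W}) and subtracting (\ref{W}) for $\pa_z\na$, we find that
$\pa_zF_z-F_z\circ T$ solves (\ref{W}). It vanishes on $\vac$, so it is zero by
(\ref{uniq}). $\Box$

\medskip
From now on there is one point $z$, and $X[k]=X(t-z)^k$. Let $\tau$ act on
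$V[\tau]$ by $\tau(v\tau^k)=(Tv)\tau^k+v\tau^{k+1}$, so that
$[\tau,X[k]]=-kX[k-1]$. Extend $F=F_z$ by $F(v\tau^k)=F(v)\pa_z^k$. By (c),
\begin{equation}\label{tau}
F(\tau v)=\pa_z\circ F(v),\qquad v\in V[\tau].
\end{equation}
We use the theorem of Chervov and Molev \cite[Theorem 3.1]{CM}: {\it the
coefficients $\phi_k\in V$ of
\begin{equation}\label{CM}
\cdet\bigl(\de_{ij}\tau+e_{ij}[-1]\bigr)\vac=\tau^n+\phi_1\tau^{n-1}+\dots+\phi_n
\end{equation}
are invariant.} Here
$\cdet M=\sum_\varpi\operatorname{sgn}(\varpi)M_{\varpi(1)1}\cdots M_{\varpi(n)n}$,
and their level $-n$ is our form $\ka$. We shall prove that in a Tyurin frame
\begin{equation}\label{goal}
H_k(z)=F_z(\phi_k).
\end{equation}

\subsection{Properties of the operators $D_j$}

As is customary for Capelli identities \cite{IU}, we add a second set of odd
variables $\eta_1,\dots,\eta_n$, anticommuting with the $\xi_i$. Put
\[
Z=\xi\eta^T,\qquad \langle M\rangle=\tr MZ=\sum_j(M\xi)_j\eta_j,\qquad
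\te=\langle1\rangle,\qquad p=\langle A\rangle .
\]
The entries of $Z$ commute, and
\begin{equation}\label{ZMZ}
ZMZ=-\langle M\rangle Z .
\end{equation}
Consider the even operator $D=\sum_jD_j\eta_j$ and the vector field $\nu$
underlying it:
\[
D=\te(\pa_z+R)+J_Z+p(N-n+1),\qquad \nu=\te(\pa_z+R)+L_Z+pN .
\]
The divergence of $\nu$ in the odd variables $\xi$ is
\[
-\sum_i\frac{\pa}{\pa\xi_i}\bigl(\te(A\xi)_i+p\xi_i\bigr)=-\te\tr A-(n-2)p .
\]
Together with (\ref{J}) this shows that
\begin{equation}\label{DLie}
D=\Lie_\nu
\end{equation}
on half-densities in all the variables $(E,z,\xi)$, with the $\eta_j$ as
parameters.

\begin{lem}\label{ric}
Let $\sigma(t)=S(t,z)\xi$ and $y(t)=\langle S(t,z)\rangle$. Then, at fixed $t$,
\[
\nu\sigma=y\sigma,\qquad \nu y=y^2 .
\]
\end{lem}

This is a counterpart, at coinciding points, of Bertola's formula for
$\{L,S\}$ \cite{Ber}.

\medskip\noindent{\bf Proof.}
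By (\ref{nabla}), the vector $\nu\sigma+S(t,z)Z\sigma=\nu\sigma-y\sigma$ is a
section of $E^\sharp(-P)$ with a pole at most at $z$. We have $\nu z=\te$ and
$\nu\xi=\te A\xi+p\xi$. So $\nu\sigma$ and $y\sigma$ have the same principal part
\[
\frac{\te\xi}{(t-z)^2}+\frac{\te A\xi+p\xi}{t-z},
\]
and their difference vanishes by (\ref{acyclic}). The second identity follows
from $y=\sum_j\sigma_j\eta_j$. $\Box$

\medskip
To prove statement 2, take another set of odd parameters $\eta'$ and mark the
corresponding objects by primes. The matrices $a=\sigma\eta^T$ and
$a'=\sigma\eta'^T$ satisfy $\nu a'=ya'$ and $aa'=-ya'$, and symmetrically. Hence
\[
\nu a'-\nu'a+[a,a']=0 .
\]
Each of $\nu+a$ and $\nu'+a'$ is an admissible operator plus a vector field in
$(z,\xi)$, so their commutator has the same form. Its matrix part vanishes, so by
Lemma \ref{ML} the field $[\nu,\nu']$ has no component along $B$. Next,
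$\nu\te'=\te p'+p\te'=\nu'\te$, so $[\nu,\nu']z=0$. Finally,
$\nu\nu'\sigma=2yy'\sigma=\nu'\nu\sigma$, and the residue at $t=z$ now gives
$[\nu,\nu']\xi=0$. Thus $[\nu,\nu']=0$, and $[D,D']=0$ by (\ref{DLie}). The
coefficient of $\eta_i\eta'_j$ in this identity is statement 2.

Consider now a new coordinate $\tilde z$. Put $\lambda=d\tilde z/dz$ and
$\tilde\xi=\lambda\xi$. Both $S(t,z)$ and $L(z)$ are $1$-forms in $z$, so $\sigma$,
$y$ and $L_Z$ are unchanged. The field $\nu$ is determined by its component $L_Z$
along $B$ and by the equations $\nu z=\te$, $\nu\sigma=y\sigma$. These conditions
keep their form, so $\nu$ is unchanged too. The Berezinian of the substitution is
$\lambda^{1-n}$, and (\ref{DLie}) gives
$\tilde D_j=\lambda^{(n-1)/2}D_j\lambda^{(1-n)/2}$. Therefore
\begin{equation}\label{oper}
\tilde Q=\lambda^{-(n+1)/2}\,Q\,\lambda^{(1-n)/2}.
\end{equation}

\subsection{The solution of the Ward identities}

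Put $\Xi=\te\tau+Z[-1]$. Let $\Phi_m=F(\Xi^m\vac)$, and let $\Psi_m$ be the
restriction of $D^m$ to half-densities independent of $\xi$. Both are
polynomials of degree $m$ in $\xi$ with operator coefficients.

Since $ZZ'=-\te Z'$, we have $[\Xi,\Xi']=(\te Z'-\te'Z+[Z,Z'])[-2]=0$. So the
elements $\sum_i\xi_i(\de_{ij}\tau+e_{ij}[-1])$ anticommute, as the $D_j$ do.
Consequently
\[
\Phi_n=n!\,\xi_1\eta_1\cdots\xi_n\eta_n\Bigl(\pa_z^n+\sum_kF(\phi_k)\pa_z^{n-k}\Bigr),
\qquad
\Psi_n=n!\,\xi_1\eta_1\cdots\xi_n\eta_n\,Q .
\]
Thus (\ref{goal}) is equivalent to $\Phi_n=\Psi_n$. Introduce the series
\[
U(\ze)=\frac1\ze+\sum_{k\ge0}\te^ky_k\ze^k,\qquad
G(\ze)=\sum_{m\ge0}\ze^{m-n-1}\frac{\Phi_m}{m!},
\]
where $y_k=\langle S_k\rangle$, so that $y_0=p$.

\begin{lem}\label{ode}
The series $G$ satisfies
\begin{equation}\label{eqG}
\pa_\ze\bigl((1+2p\ze)G\bigr)=DG-(n+1)UG .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
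By (\ref{ZMZ}), for any matrix $M$ and any $k\ge0$,
\begin{equation}\label{comm}
\bigl[(MZ)[k],\Xi\bigr]=\bigl((k-1)\te MZ+\langle M\rangle Z\bigr)[k-1]
+\de_{k1}(n+1)\te\langle M\rangle .
\end{equation}
For $k=0$ and $M=A$ the right side is $-\te R(\Xi)+p\,\Xi$. For $k=0$ and $M=1$ it
is zero. Hence
\begin{equation}\label{zero}
(AZ)[0]\,\Xi^m\vac=(mp-\te R)\,\Xi^m\vac,\qquad Z[0]\,\Xi^m\vac=0 .
\end{equation}
We claim that for $k\ge1$ and every polynomial $f$,
\begin{equation}\label{pos}
(MZ)[k]\,f(\Xi)\vac=(n+1)\te^k\langle M\rangle f^{(k)}(\Xi)\vac .
\end{equation}
This holds for $f=1$. Suppose it holds for $f$, with all $M$ and $k$. Then, by
(\ref{zero}) for $k=1$ and by the hypothesis for $k\ge2$, the commutator
(\ref{comm}) sends $f(\Xi)\vac$ to
$k(n+1)\te^k\langle M\rangle f^{(k-1)}(\Xi)\vac$. The Leibniz rule gives the claim
for $\Xi f(\Xi)$.

The Ward identity for the operator (\ref{nabla}) reads
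\[
F(Z[-1]v)=J_ZF(v)-\sum_{k\ge0}F\bigl((S_kZ)[k]v\bigr)
\]
for $v$ constant on $B$. Combining it with (\ref{tau}), (\ref{zero}) and
(\ref{pos}), we get
\[
\Phi_{m+1}=\bigl(\te(\pa_z+R)+J_Z-mp\bigr)\Phi_m
-(n+1)\sum_{k=1}^m\frac{m!}{(m-k)!}\,\te^ky_k\Phi_{m-k}.
\]
Since $N\Phi_m=m\Phi_m$, the first term is $(D+(n-1-2m)p)\Phi_m$. For
$\Phi=\sum\ze^m\Phi_m/m!$ the recursion becomes
\begin{equation}\label{eqPhi}
(1+2p\ze)\pa_\ze\Phi=\bigl(D+2np-(n+1)(U-\ze^{-1})\bigr)\Phi .
\end{equation}
The substitution $\Phi=\ze^{n+1}G$ turns it into (\ref{eqG}). $\Box$

\begin{lem}\label{subst}
Let $x(\ze)=1/U(\ze)=\ze+O(\ze^2)$. Then
\begin{equation}\label{sol}
G=\sum_{m\ge0}x^{m-n-1}(\pa_\ze x)\,\frac{\Psi_m}{m!}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Insert $y=\te/(t-z)+\sum y_k(t-z)^k$ into $\nu y=y^2$ and use $\nu z=\te$. This
gives
\[
\nu\te=2p\te,\qquad \nu y_k=(k+3)\te y_{k+1}+\sum_{i+j=k}y_iy_j .
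\]
Comparing coefficients of $\ze^k$, we obtain $\nu U=(1+2p\ze)\pa_\ze U+U^2$, or
equivalently
\[
\nu x=(1+2p\ze)\pa_\ze x-1 .
\]
Hence, for every integer $j$,
\[
\nu(x^j\pa_\ze x)=\pa_\ze(x^j\nu x)
=\pa_\ze\bigl((1+2p\ze)x^j\pa_\ze x\bigr)-jx^{j-1}\pa_\ze x .
\]
Let $\tilde G$ be the right side of (\ref{sol}). For an even function $f$ we have
$D(f\Psi_m)=(\nu f)\Psi_m+f\Psi_{m+1}$. Therefore
\begin{align*}
D\tilde G&=\pa_\ze\bigl((1+2p\ze)\tilde G\bigr)
+\sum_m\bigl(m-(m-n-1)\bigr)x^{m-n-2}(\pa_\ze x)\frac{\Psi_m}{m!}\\
&=\pa_\ze\bigl((1+2p\ze)\tilde G\bigr)+(n+1)U\tilde G .
\end{align*}
So $\ze^{n+1}\tilde G$ is a power series solution of (\ref{eqPhi}) with constant
term $1$. Equation (\ref{eqPhi}) determines the coefficients of such a solution
recursively, so $\tilde G=G$. $\Box$

\medskip
The residue of $x^j\pa_\ze x$ at $\ze=0$ is $1$ for $j=-1$ and $0$ otherwise.
Taking residues in (\ref{sol}) gives $\Phi_n=\Psi_n$, which proves (\ref{goal}).

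The commutativity in statement 3 is now Lemma \ref{ward}(a). To find the
symbols, give $\pa_z$ and the vector fields on $B$ degree one. The leading part
of $D_j$ is then $\sum_i\xi_i(\de_{ij}\pa_z+L_{ij})$, and the product of these
parts gives the determinant.

The operators $F_z(\phi_k)$ are defined and holomorphic in every frame, and they
do not depend on the frame by Lemma \ref{ward}(b). This proves the first sentence
of statement 4.

A change of the trivialization over $\De$ preserves the universal bundle and the
admissible operators, so it preserves $F_z(\phi_k)$. For $\De'\ge\De$, the
preimage $B'$ of $B$ is a principal bundle for the kernel of
$GL_n(\cO_{\De'})\to GL_n(\cO_\De)$. This group is unimodular, and half-densities
are pulled back by means of its Haar form. Let $z\notin\De'$. An operator $\na_b$
acts on $E|_{\De'}$ and so defines an invariant lift of $\de_b$ to $B'$. With the
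same matrix part, this lift is the operator $\na_b$ of $B'$. Thus $\rho(b)$ and
$\chi(\na_b)$ are pulled back from $B$. The lift preserves the Haar form on the
fibers, so the pull-back intertwines the operators $J_{\na_b}$. By (\ref{W}) it
intertwines all the $F_z(v)$. This proves statement 5.

Finally, (\ref{oper}) is the transformation law in statement 4. It holds
everywhere by Lemma \ref{exist} and statement 5. The theorem is proved. $\Box$

\section{Concluding remarks}

The critical level enters the closed formula through the coefficient $n+1$ in
(\ref{comm}). It matches the power $\ze^{-n-1}$ that extracts the determinant.
This is why the coefficients $S_1,S_2,\dots$ of the $r$-matrix drop out, although
they occur in the recursion for $\Phi_m$.

The proofs of Lemmas \ref{rep} and \ref{ward} apply to any connected reductive
group, with $\ka$ equal to minus half the Killing form. They then express the
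quantum Hamiltonians by a finite recursion. Our solution of the recursion rests
on the special form (\ref{nabla}) of Dolgushev's $r$-matrix, and we have no
analogue of (\ref{Q}) for other groups.

Statement 2 takes the place of the Manin matrix property used in genera $0$ and
$1$ \cite{CF,RST}. We do not know whether for $g\ge2$ some other frame removes the
terms of (\ref{Dj}) that contain $A$. We have also not constructed a quantum
$R$-matrix: relation (\ref{qYB}) is linear, as in the Gaudin model.

\section*{Appendix. The proofs of Lemmas \ref{ML} and \ref{exist}}

{\bf Proof of Lemma \ref{ML}.}
Take $B$ to be a polydisc. Over the Stein manifold $(\Si\setminus\{z_i\})\times B$,
any vector field $\de$ lifts to an operator preserving the trivialization over
$\De$. The lift is unique up to a section of $\End E(-\De)$. In the frames near
the $z_i$, its matrix part is a \v Cech cocycle which represents, up to sign, the
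Kodaira--Spencer class of $\de$ in $H^1(\End E(-\De))$. The lift can be corrected
to have the principal parts $b$ exactly when this cocycle is cohomologous to
$b$. The Kodaira--Spencer map is an isomorphism, so this happens for exactly one
$\de$. The correction is unique because $H^0(\End E(-\De))=0$. Both cohomology
groups have constant dimension, so the solution is holomorphic in the
parameters. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{exist}.}
Choose $\ell$ with $H^1(E\otimes\ell(-z_0))=0$, and let
$q=\dim H^0(E\otimes\ell(-z_0))$. If $q>0$, take a nonzero section and a point
$P_1\notin\De_0\cup\{z_0\}$ at which it does not vanish. Trivialize $E_{P_1}$ so
that the first component of the section is nonzero. Requiring this component to
vanish lowers both $\dim H^0$ and the Euler characteristic by one, so $H^1$
remains zero. After $q$ such steps at distinct points, $E^\sharp(-z_0)$ has no
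cohomology.

By semicontinuity, (\ref{acyclic}) holds for a new point $P\ne z_0$ close to
$z_0$, and it persists for nearby bundles. Trivialize $E_P$ and put
$\De=\De_0+P+\sum P_i$. Evaluation of $H^0(E^\sharp)$ at $z_0$ is bijective, so
$z_0$ is regular. An endomorphism of $E$ vanishing on $\De$ sends each $s_i$ into
$H^0(E^\sharp(-P))=0$, so it is zero. Hence $E\in\cM_\De$. $\Box$

\end{document}
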